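\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{{}^{\omega}2}
\newcommand{\Bai}{{}^{\omega}\omega}
\newcommand{\Seq}{{}^{<\omega}2}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\Cthree}{\boldsymbol{C}_3}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\MALG}{\textsc{Malg}}
\DeclareMathOperator{\Ball}{B}
\DeclareMathOperator{\Blr}{Blr}
\DeclareMathOperator{\Shrp}{Shrp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
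\DeclareMathOperator{\lh}{lh}

\title{Exceptional points of Lebesgue density: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of six theorems of Andretta, Camerlo and Costantini.
The Cantor space embeds, preserving the measure, in any Polish space with a diffuse measure of larger finite mass.
The classes of compact sets form a $\bP^0_3$-complete subset of the measure algebra.
In the Cantor space, the points where a generic set has no density form a $\bS^0_3$-complete set, and the points of intermediate density of a suitable compact set form a $\bP^0_3$-complete set.
In every $\R^n$ there is a nontrivial bounded set, open or closed, whose density takes no value other than $0$ and $1$; but a nontrivial set whose density is defined everywhere has density $1/2$ at comeager many points of its measure-theoretic frontier.
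\end{abstract}
\maketitle

\section{Statement of the main results}
Let $\mu$ be a fully supported, locally finite Borel measure on a metric space $X$.
For $A$ measurable and $x\in X$, write
\[
\D_A(x)=\lim_{\varepsilon\downarrow0}\frac{\mu(A\cap\Ball(x;\varepsilon))}{\mu(\Ball(x;\varepsilon))}
\]
when this limit exists.
We denote by $\Phi(A)$ the set where $\D_A=1$, by $\Shrp(A)$ the set where $0<\D_A<1$, and by $\Blr(A)$ the set where $\D_A$ is undefined; $\Exc(A)$ is $\Shrp(A)\cup\Blr(A)$.
Following Andretta, Camerlo and Costantini~\cite{ACC}, call $A$ \textbf{solid} if $\Blr(A)=\emptyset$, and \textbf{spongy} if $\Shrp(A)=\emptyset$ while $\Blr(A)\neq\emptyset$.

The opening section of~\cite{ACC} announces six results.
We reprove all six, using only the textbook facts listed in Section~\ref{sec:prelim}.

The first is the measure-preserving embedding of the Cantor space (Theorem~\ref{thm:embed}).
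The proof in~\cite{ACC} interleaves two packing arguments along a pair of trees.
Here both spaces are mapped to the line by distribution functions, and one translation makes the two maps fit.
The second is that the classes of compact sets, and those of closed sets, form $\bP^0_3$-complete subsets of the measure algebra (Theorem~\ref{thm:compact}).
Our reduction needs no recursion: it sends a sequence of integers to its graph.

The next two concern the Cantor space: $\Blr(A)$ is $\bS^0_3$-complete whenever $\Phi(A)$ is nonempty with empty interior, hence for the generic $A$ (Theorem~\ref{thm:blur} and Corollary~\ref{cor:generic}), and $\Shrp(K)$ is $\bP^0_3$-complete for some compact $K$ (Theorem~\ref{thm:sharp}).
These have separate proofs in~\cite{ACC}, the latter resting on a long construction of ``good nodes''.
We deduce the latter from the former, by making the density of $K$ on a null set an affine copy of the density of $A$.

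The last two concern $\R^n$: bounded spongy sets exist (Theorem~\ref{thm:spongy}), and a nontrivial solid set has density $1/2$ on a comeager part of its frontier (Corollary~\ref{cor:solid}).
The spongy set of~\cite{ACC} is constructed on the line and verified by explicit estimates.
Ours is a different set, verified by a single blow-up in all dimensions and for all norms.
For solid sets we keep the two ideas of~\cite{ACC}, Baire category and a touching ball, and remove the case analysis.
An axiomatic variant of this last result, stated in the body of~\cite{ACC}, is recovered only under an additional hypothesis, which the original argument also appears to need; see Remark~\ref{rmk:rho}.

After the preliminaries, the four topics are taken up in this order in Sections~\ref{sec:cantor}--\ref{sec:euclid}.
Earlier ideas are credited where they are used.

\section{Notation and preliminaries}\label{sec:prelim}
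Our notation is that of~\cite{Kec,ACC}.
Measures are nonzero, and \textbf{nonsingular} means that points are null.
A measurable set is \textbf{nontrivial} if neither it nor its complement is null.
We write $A=_\mu B$ if $\mu(A\triangle B)=0$.
The measure algebra $\MALG$ consists of the $=_\mu$-classes $[A]$, with distance $\min\{1,\mu(A\triangle B)\}$.
Lebesgue measure on $\R^n$ is $\lambda$, the coin-tossing measure on $\Can$ is $\mu^{\mathrm C}$, and $\N_s=\{x\in\Can\mid s\subset x\}$ for $s\in\Seq$.

A set is $\boldsymbol\Gamma$-\textbf{hard} if every $\boldsymbol\Gamma$ subset of a zero-dimensional Polish space is a continuous preimage of it, and $\boldsymbol\Gamma$-\textbf{complete} if it also belongs to $\boldsymbol\Gamma$.
Besides the Baire category theorem, we use the following.
\begin{enumerate}[label=(F\arabic*),leftmargin=3pc]
\item\label{F:C3} The set $\Cthree=\{y\in\Bai\mid\lim_k y(k)=\infty\}$ is $\bP^0_3$-complete \cite[\S23.A]{Kec}.
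\item\label{F:lusin} (Lusin) If $Y$ is a Borel set of finite measure in a Polish space and $j\colon Y\to\R$ is Borel, then $j$ is continuous on compact subsets of $Y$ of measure arbitrarily close to that of $Y$ \cite[17.11, 17.12]{Kec}.
\item\label{F:brouwer} (Brouwer) A nonempty compact metrizable zero-dimensional space without isolated points is homeomorphic to $\Can$ \cite[7.4]{Kec}.
\item\label{F:leb} (Lebesgue) In $(\Can,\mu^{\mathrm C})$, and in $(\R^n,\lambda)$ with any norm, $\D_A=\chi_A$ almost everywhere, for each measurable $A$.
\item\label{F:baire} (Baire) A pointwise limit of continuous real functions on a Polish space is continuous at comeager many points \cite[24.14]{Kec}.
\end{enumerate}

\section{Cantor sets}\label{sec:cantor}
The next statement is~\cite[Theorem 3.2]{ACC}, except that $\nu$ need not be fully supported.
Related results go back to Gelbaum~\cite{Gel} and Oxtoby~\cite{Oxt}, and embeddings between measured Cantor spaces are constructed inductively in~\cite{BRZ}.
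The use of distribution functions in such questions is classical.

\begin{theorem}\label{thm:embed}
Let $\mu$ and $\nu$ be nonsingular Borel measures on a Polish space $X$ and on $\Can$, and let $Y\subseteq X$ be Borel with $\nu(\Can)<\mu(Y)<\infty$.
There is a continuous injection $H\colon\Can\to Y$ such that $\mu(H[B])=\nu(B)$ for all Borel $B$.
\end{theorem}

\begin{proof}
Put $m=\nu(\Can)$.
If $(U_n)_n$ is a base of $X$, then $j=\sum_n3^{-n}\chi_{U_n}$ is a Borel injection into $\R$.
By~\ref{F:lusin}, $j$ is continuous on a compact $K\subseteq Y$ of measure $M>m$, so we may regard $K$ as a subset of $\R$.
The distribution function
\[
F\colon K\to[0;M],\qquad F(x)=\mu(K\cap(-\infty;x]),
\]
is continuous and carries $\mu\rest K$ to Lebesgue measure, because $\mu$ is nonsingular.
Its range is compact and conull, so $F$ is onto.
As $F$ is monotone, the set $Q$ of values that it takes more than once is countable.

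Fix $0<\varepsilon<M-m$ and define $h\colon\Can\to[0;m+\varepsilon]$ by
\[
h(z)=\nu(\{w\mid w\leq_{\mathrm{lex}}z\})+2\varepsilon\sum_n z(n)3^{-n-1}.
\]
This map is strictly increasing, and the convex hull $I_t$ of $h[\N_t]$ is a closed interval of length $\nu(\N_t)+\varepsilon3^{-\lh t}$.
These lengths tend to $0$ along every branch, so $h$ is continuous and $h[\N_s]$ is the decreasing intersection, over $n\geq\lh s$, of the disjoint unions $\bigcup\{I_t\mid t\supseteq s,\ \lh t=n\}$.
The $n$th union has measure $\nu(\N_s)+\varepsilon2^{n-\lh s}3^{-n}$.
Hence $\lambda(h[B])=\nu(B)$ for $B=\N_s$, and therefore for all Borel $B$.

The Cantor set $C=h[\Can]$ is nowhere dense, so $Q-C$ is meager.
Choose $a\in(0;M-m-\varepsilon)$ outside $Q-C$.
Then $C+a\subseteq[0;M]\setminus Q$, so $F$ maps the compact set $F^{-1}[C+a]$ bijectively, hence homeomorphically, onto $C+a$.
The map $H(z)=F^{-1}(h(z)+a)$ is thus a continuous injection, and $\mu(H[B])=\lambda(h[B]+a)=\nu(B)$.
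\end{proof}

\section{Compact sets in the measure algebra}\label{sec:compact}
Let $\mathscr K\subseteq\mathscr F\subseteq\MALG$ be the sets of classes having a compact, respectively closed, representative.
A metric space is \textbf{Heine--Borel} if its closed balls are compact; it is then Polish.
The following is~\cite[Theorems 5.5, 5.12, 5.14, Corollary 5.13]{ACC}.

\begin{theorem}\label{thm:compact}
Let $\mu$ be a Borel measure on a Polish metric space $X$.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item If $X$ is Heine--Borel and compact sets have finite measure, then $\mathscr K$ and $\mathscr F$ are $\bP^0_3$.
\item If $\mu$ is nonsingular and $0<\mu(Y)<\infty$ for some Borel $Y$, then $\mathscr K$ and $\mathscr F$ are $\bP^0_3$-hard.
\end{enumerate}
In particular, both sets are $\bP^0_3$-complete if $\mu$ is nonsingular and the hypotheses of {\upshape(a)} hold.
\end{theorem}

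\begin{proof}
(a) Let $B_n$ be the closed ball of radius $n$ around a fixed point, and let $\mathcal V$ be a countable base containing $\emptyset$ and closed under finite unions.
The sets $V\in\mathcal V$ with $\mu(A\cap V)=0$ form a directed family, whose union $O_A$ is the largest open set meeting $A$ in a null set.
So $[A]\in\mathscr F$ if and only if $A\cup O_A$ is conull, that is, if and only if
\[
\forall n\ \exists V\in\mathcal V\ \bigl(\mu(A\cap V)=0\ \wedge\ \mu(B_n\setminus(A\cup V))\leq2^{-n}\bigr).
\]
The condition in parentheses is closed in $[A]$, so $\mathscr F$ is $\bP^0_3$.
Finally, $\mathscr K$ is the intersection of $\mathscr F$ with the $\bS^0_2$ set $\{[A]\mid\exists n\ \mu(A\setminus B_n)=0\}$.

(b) Give $\omega+1$ the order topology.
On the countable compact space $S=(\omega+1)^2$ take a measure $\sigma$ that charges every point and has total mass less than $\mu(Y)$.
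By~\ref{F:brouwer} and Theorem~\ref{thm:embed}, we may regard $S\times\Can$ as a compact subspace of $X$ on which $\mu$ equals $\sigma\times\mu^{\mathrm C}$.

Let $E\subseteq S$.
If $E$ is closed, then $[E\times\Can]\in\mathscr K$.
Conversely, suppose $E\times\Can=_\mu F$ with $F$ closed.
For $s\in E$, the set $F$ contains almost all of $\{s\}\times\Can$, hence all of it.
Thus $F\supseteq(\Cl E)\times\Can$, so $\sigma(\Cl E\setminus E)=0$, and $E$ is closed.

For $y\in\Bai$ let
\[
E_y=\{(k,y(k))\mid k\in\omega\}\cup\{(\omega,\omega)\}.
\]
This set is closed exactly when $y\in\Cthree$.
If $y\rest k=y'\rest k$, then $\sigma(E_y\triangle E_{y'})\leq\sigma((\omega\setminus k)\times\omega)$, which tends to $0$ as $k\to\infty$.
So $y\mapsto[E_y\times\Can]$ is a continuous reduction of $\Cthree$ to both $\mathscr K$ and $\mathscr F$, and~\ref{F:C3} applies.
\end{proof}

\section{The set of exceptional points}\label{sec:exc}
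In this section $X=\Can$ and $\mu=\mu^{\mathrm C}$.
Put $m_A(s)=\mu(A\cap\N_s)/\mu(\N_s)$, so that
\[
m_A(s)=\tfrac12\bigl(m_A(s\conc0)+m_A(s\conc1)\bigr),\qquad\D_A(x)=\lim_n m_A(x\rest n).
\]
For a sequence of continuous functions, convergence and convergence to a given value are $\bP^0_3$ conditions, and lying eventually in some $[2^{-k};1-2^{-k}]$ is $\bS^0_2$.
Hence $\Shrp(A)$ and all level sets of $\D_A$ are $\bP^0_3$, while $\Blr(A)$ and $\Exc(A)$ are $\bS^0_3$.
Only hardness has to be proved.

The next theorem contains~\cite[Theorem 6.1]{ACC}.
The idea of steering $m_A$ up and down along a branch is due to Andretta and Camerlo~\cite[Proposition 3.5 and \S7]{AC13}.
Returning close to $1$ after every step lets us dispense with the recoding of the input used in~\cite{ACC}.

\begin{theorem}\label{thm:blur}
If $\Phi(A)$ is nonempty and has empty interior, there is a continuous $f\colon\Bai\to\Can$ that maps $\Cthree$ into $\Phi(A)$ and its complement into $\Blr(A)$.
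Hence $\Blr(A)$ and $\Exc(A)$ are $\bS^0_3$-complete.
\end{theorem}

\begin{proof}
Let $q=1-m_A$.
It is positive everywhere, since $q(s)=0$ would give $\N_s\subseteq\Phi(A)$.

\begin{claim}
If $q(s)<\theta<1/2$ and $\eta>0$, there is $s'\supsetneq s$ with $q(s')<\eta$ and $\theta\leq\max\{q(u)\mid s\subseteq u\subseteq s'\}<2\theta$.
\end{claim}

\begin{proof}
As $q(s)>0$, by~\ref{F:leb} $q$ tends to $1$ along some branch through $s$.
Let $t\supsetneq s$ be the first node beyond $s$ on this branch with $q(t)\geq\theta$.
Since $q$ at most doubles in one step, $q(t)<2\theta$.
Let $W$ be the disjoint union of the $\N_u$, for $u\supseteq t$ minimal with $q(u)\geq2\theta$.
Then
\[
2\theta\mu(W)\leq\mu(W\setminus A)\leq q(t)\mu(\N_t)<2\theta\mu(\N_t).
\]
So $\N_t\setminus W$ has positive measure, and by~\ref{F:leb} it contains a branch along which $q$ tends to $0$ or $1$.
On this branch $q<2\theta<1$ from $t$ onwards, so the limit is $0$.
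Take $s'$ far enough along it.
\end{proof}

Fix $s_0$ with $q(s_0)<1/4$; it exists because $\Phi(A)\neq\emptyset$.
Given $y$, put $\theta_k=2^{-2-\min\{k,y(k)\}}$.
If $q(s_k)<2^{-2-k}$, let $s_{k+1}$ be the first node, in a fixed enumeration of $\Seq$, that satisfies the Claim for $s_k$, $\theta_k$ and $\eta=2^{-3-k}$.
As $s_k$ depends only on $y\rest k$, the map $f(y)=\bigcup_ks_k$ is continuous.
Along $f(y)$ the lower limit of $q$ is $0$, and its upper limit lies between $\limsup_k\theta_k$ and $2\limsup_k\theta_k$.
Finally, $\theta_k\to0$ if and only if $y\in\Cthree$.
\end{proof}

\begin{corollary}\label{cor:generic}
The hypothesis of Theorem~\ref{thm:blur}, and so its conclusion, holds for comeager many $[A]\in\MALG$.
\end{corollary}

\begin{proof}
By~\ref{F:leb} the hypothesis fails only if $[A]=[\emptyset]$ or $m_A(s)=1$ for some $s$.
Each of these countably many conditions is closed, and can be destroyed by adding or deleting an arbitrarily small basic open set.
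\end{proof}

We turn to~\cite[Theorem 6.3]{ACC}.
As in that paper, and in the later~\cite{AC17}, the compact set consists of a null closed set with clopen sets attached to it.
The simplification comes from reading the measures of these clopen sets off $m_A$.

\begin{theorem}\label{thm:sharp}
For each $r\in(0;1)$ there is a compact $K\subseteq\Can$ such that $\Phi(K)$ is open, and both $\Shrp(K)$ and $\{x\mid\D_K(x)=r\}$ are $\bP^0_3$-complete.
\end{theorem}

\begin{proof}
Take $A$ and $f$ as in Theorem~\ref{thm:blur}, and let
\[
g(s)=r+\tfrac{1-r}{2}\,(1-m_A(s))\in[r;\tfrac{1+r}2].
\]
Choose clopen sets $D_s$ with $|\mu(D_s)-g(s)|\leq2^{-\lh s}$.
For a finite or infinite binary sequence $x$, write $\bar x=\langle0,x(0),0,x(1),\dots\rangle$.
The set $P=\{\bar x\mid x\in\Can\}$ is closed, and its complement is the disjoint union of the $\N_{\bar s\conc1}$.
Therefore
\[
K=P\cup\bigcup_{s\in\Seq}\bar s\conc1\conc D_s
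\]
is compact, $K\setminus P$ is open, and
\[
m_K(\bar s\conc0)=\tfrac12\bigl(m_K(\overline{s\conc0})+m_K(\overline{s\conc1})\bigr),\qquad
m_K(\bar s)=\tfrac12\bigl(\mu(D_s)+m_K(\bar s\conc0)\bigr).
\]
Let $e_n=\sup\{|m_K(\bar s)-g(s)|\mid\lh s\geq n\}\leq1$.
Since $g(s)$ is the mean of $g(s\conc0)$ and $g(s\conc1)$, the first identity gives $|m_K(\bar s\conc0)-g(s)|\leq e_n$ for $\lh s\geq n$.
The second then gives $e_n\leq\frac12(2^{-n}+e_n)$, that is, $e_n\leq2^{-n}$.
Consequently, for every $x\in\Can$,
\[
m_K(\bar x\rest n)-g(x\rest\lfloor n/2\rfloor)\longrightarrow0 .
\]
As $g\leq(1+r)/2$, no point of $P$ has density $1$, so $\Phi(K)=K\setminus P$ is open.
Moreover $\D_K(\bar x)=r$ if $x\in\Phi(A)$, and $\D_K(\bar x)$ is undefined if $x\in\Blr(A)$.
Thus $y\mapsto\overline{f(y)}$ reduces $\Cthree$ to both sets in the statement.
\end{proof}

\section{Spongy and solid sets in $\R^n$}\label{sec:euclid}
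Densities in $\R^n$ may be computed with any norm.
We reserve $|x|$ for the Euclidean norm.

\subsection{Spongy sets}
The next theorem is~\cite[Theorem 7.1]{ACC}.
We repeatedly replace each endpoint of a union of intervals by a tiny asymmetric configuration of three endpoints.
Iterated replacements of this kind were used by Szenes~\cite{Sze}, and the example in~\cite{ACC} also comes from a three-branched Cantor construction.

\begin{theorem}\label{thm:spongy}
For every $n\geq1$ there are a bounded open set and a compact set in $\R^n$ that differ by a null set and are spongy.
\end{theorem}

\begin{proof}
Let $\ell_k=8^{-k^2}$ and $r_k=3\sum_{j>k}\ell_j$, so that $r_k<\ell_k/2$ and $r_k/\ell_k\to0$.
Start from $C_0=[1;1+r_0]\cup[2;2+r_0]$, and obtain $C_k$ from $C_{k-1}$ by replacing each component $[p;p+r_{k-1}]$ with its three subintervals
\[
[p+d\ell_k;\ p+d\ell_k+r_k],\qquad d\in\{0,1,3\}.
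\]
Distinct components of $C_k$ are at distance at least $\ell_k/2$, and $C=\bigcap_kC_k$ is a nonempty compact null set.

For $t\notin C_k$, count the components of $C_k$ to the left of $t$.
The count triples when $k$ increases by one, so its parity is a well-defined, locally constant function on $\R\setminus C$.
Let $T$ be the set where it is odd.
Then $T$ is open and $T\cup C$ is a compact subset of $[1;3]$.
Hence
\[
S=\{x\in\R^n\mid|x|\in T\},\qquad S'=\{x\in\R^n\mid|x|\in T\cup C\}
\]
are respectively open and compact, and $S'\setminus S$ is null.
If $|x|\notin C$, then $\chi_S$ is constant near $x$, so $\D_S(x)\in\{0,1\}$.
It remains to show that $\D_S(x)$ is undefined when $t=|x|\in C$.

Let $[p_k;p_k+r_k]$ be the component of $C_k$ containing $t$, and write $p_k=p_{k-1}+d_k\ell_k$.
Restrict $k$ to an infinite set on which $d_k$ has a constant value $d$, and the number of components of $C_{k-1}$ to the left of $p_{k-1}$ has constant parity.
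Under the rescalings $u\mapsto d+(u-t)/\ell_k$, the three components of $C_k$ inside $[p_{k-1};p_{k-1}+r_{k-1}]$ shrink to the points $0,1,3$.
All other components escape to infinity, because $\ell_{k-1}/\ell_k\to\infty$.
So, with $E$ equal to $(0;1)\cup(3;\infty)$ or to its complement according to the parity,
\[
\chi_T(t+\ell_ku_k)\to\chi_E(d+u)\qquad\text{whenever }u_k\to u\text{ and }d+u\notin\{0,1,3\}.
\]
Put $e=x/t$.
For each $v\in\R^n$ we have $(|x+\ell_kv|-t)/\ell_k\to v\cdot e$.
If $B$ is any ball centered at $0$, dominated convergence and the symmetry $B=-B$ give
\begin{equation}\label{eq:blowup}
\frac{\lambda(S\cap(x+\ell_kB))}{\lambda(\ell_kB)}\longrightarrow\frac1{\lambda(B)}\int_B\chi_E(d+v\cdot e)\,\mathrm dv
=\frac12+\frac1{2\lambda(B)}\int_B\psi(|v\cdot e|)\,\mathrm dv,
\end{equation}
where $\psi(u)=\chi_E(d+u)+\chi_E(d-u)-1$.

Let $a=1$ if $d\in\{0,1\}$, and $a=2$ if $d=3$.
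By inspection, $\psi$ vanishes on $(0;a)$ and is a nonzero constant on $(a;a+1)$.
Thus the limit in~\eqref{eq:blowup} equals $1/2$ for the ball with $\sup_{v\in B}v\cdot e=a$, and differs from $1/2$ for the ball with $\sup_{v\in B}v\cdot e=a+1$.
Hence $\D_S(x)$ does not exist.
\end{proof}

\subsection{Solid sets}
Let $\Int_\mu A$ be the union of the open sets $U$ with $\mu(U\setminus A)=0$.
The \textbf{$\mu$-frontier} $\Fr_\mu A$ is the complement of $\Int_\mu A\cup\Int_\mu(X\setminus A)$.
As in~\cite{ACC}, a Polish metric space $(X,d)$ with a fully supported, locally finite Borel measure $\mu$ is \textbf{quasi-Euclidean} if it is connected and locally compact, each map $r\mapsto\mu(\Ball(x;r))$ is continuous, and the conclusion of~\ref{F:leb} holds.
Densities below always refer to $d$.

\begin{theorem}\label{thm:solid}
Let $(X,d,\mu)$ be quasi-Euclidean and $0<\rho<1$.
Let $d'$ be a compatible metric whose open balls satisfy $\D_{\Ball'(y;r)}(w)=\rho$ whenever $d'(y,w)=r>0$.
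If $A$ is nontrivial and solid, then $F=\Fr_\mu A$ is closed and nonempty, and $\rho\leq\D_A\leq1-\rho$ on a comeager subset of $F$.
\end{theorem}

\begin{proof}
The open sets $G=\Int_\mu A$ and $G'=\Int_\mu(X\setminus A)$ have density values $\D_A=1$ and $\D_A=0$ respectively, so they are disjoint.
Neither is all of $X$, as $A$ is nontrivial.
By connectedness, the closed set $F$ is nonempty.

If $d(x,x')<\delta<r$, then $\Ball(x;r)\triangle\Ball(x';r)\subseteq\Ball(x;r+\delta)\setminus\Ball(x;r-\delta)$.
So every point has a neighborhood on which the density quotients of radius $1/k$ are continuous for all large $k$.
They converge to $\D_A$, so by~\ref{F:baire}, applied on countably many such neighborhoods, $\D_A\rest F$ is continuous at comeager many points of $F$.
It now suffices to show that $\{w\in F\mid\D_A(w)\geq\rho\}$ is dense in $F$.
Indeed, this gives $\D_A\geq\rho$ at each continuity point, and the same argument for $X\setminus A$ gives $\D_A\leq1-\rho$ there.

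Let $x\in F$, and let $\delta>0$ be so small that $\Ball'(x;2\delta)$ has compact closure.
As $x\notin G'$, there is $y\in\Ball'(x;\delta)$ with $\D_A(y)=1$.
If $y\in F$, take $w=y$.
Otherwise $y\in G$, and $r=d'(y,X\setminus G)$ satisfies $0<r\leq d'(y,x)<\delta$.
By compactness this distance is attained at some $w\notin G$.
Since $\Ball'(y;r)\subseteq G$, we have $\D_A(w)\geq\rho>0$.
In particular $w\notin G'$, so $w\in F$.
In both cases $d'(x,w)<2\delta$.
\end{proof}

This yields~\cite[Corollary 7.9]{ACC}.

\begin{corollary}\label{cor:solid}
If $A\subseteq\R^n$ is nontrivial and solid, then $\Fr_\lambda A\neq\emptyset$ and $\D_A(x)=1/2$ for comeager many $x\in\Fr_\lambda A$.
In particular, every nontrivial measurable subset of $\R^n$ has an exceptional point.
\end{corollary}

\begin{proof}
Let $d'$ be the Euclidean metric.
The blow-ups of a Euclidean ball at a boundary point converge to a half-space, which contains half of any ball centered at $0$, whatever the norm.
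So Theorem~\ref{thm:solid} applies with $\rho=1/2$.
\end{proof}

\begin{remark}\label{rmk:rho}
In the abstract setting, and assuming also that the $d'$-balls are solid, \cite[Theorem 7.6]{ACC} asserts that $\rho=1/2$ and that $\D_A=\rho$ on a dense subset of $F$.
Theorem~\ref{thm:solid} shows that $\rho>1/2$ is impossible, and proves the assertion when $\rho=1/2$.
We do not rule out $\rho<1/2$ in an arbitrary quasi-Euclidean space.
The argument in~\cite{ACC} does not appear to do so either: a ball touching from the side of the complement gives $\D_A(w)\leq1-\rho$, whereas that argument needs $\D_A(w)\leq\rho$.
Corollary~\ref{cor:solid} is not affected.
\end{remark}

\begin{thebibliography}{ACC15}
\bibitem[AC13]{AC13} A.~Andretta and R.~Camerlo, \emph{The descriptive set theory of the Lebesgue density theorem}, Adv. Math. 234 (2013), 1--42.
\bibitem[AC17]{AC17} A.~Andretta and R.~Camerlo, \emph{Analytic sets of reals and the density function in the Cantor space}, arXiv:1705.02285.
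\bibitem[ACC15]{ACC} A.~Andretta, R.~Camerlo and C.~Costantini, \emph{Lebesgue density and exceptional points}, arXiv:1510.04193. All numbering and comments refer to the version of October 2015.
\bibitem[BR\.Z14]{BRZ} T.~Banakh, R.~Ra{\l}owski and S.~\.Zeberski, \emph{Classifying invariant $\sigma$-ideals with analytic base on good Cantor measure spaces}, arXiv:1409.3922.
\bibitem[Gel70]{Gel} B.~R.~Gelbaum, \emph{Cantor sets in metric measure spaces}, Proc. Amer. Math. Soc. 24 (1970), 341--343.
\bibitem[Kec95]{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.
\bibitem[Oxt70]{Oxt} J.~C.~Oxtoby, \emph{Homeomorphic measures in metric spaces}, Proc. Amer. Math. Soc. 24 (1970), 419--423.
\bibitem[Sze11]{Sze} A.~Szenes, \emph{Exceptional points for Lebesgue's density theorem on the real line}, Adv. Math. 226 (2011), 764--778.
\end{thebibliography}
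\end{document}
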